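\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\scrA}{{\mathcal A}}
\newcommand{\scrI}{{\mathcal I}}
\newcommand{\scrL}{{\mathcal L}}
\newcommand{\scrN}{{\mathcal N}}
\newcommand{\scrP}{{\mathcal P}}
\newcommand{\scrQ}{{\mathcal Q}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ii}{{\mathrm i}}

\title{An elementary proof of superscarring\\ in the \v{S}eba billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a weakly coupled point scatterer on a rectangular torus whose squared side ratio is diophantine. Kurlberg and Uebersch\"ar determined the semiclassical measures along a full density subsequence of the new eigenfunctions: they are uniform in position and concentrated on four directions in momentum. Their proof depends on the pair correlation theorem of Eskin, Margulis and Mozes, and on two theorems of Rudnick and Uebersch\"ar.

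We give a short proof of the full result which needs none of these. The pair correlation theorem is replaced by an elementary count of close eigenvalues, and the eigenvalue shifts are controlled by Boole's identity. We find that almost every new eigenfunction is close in $L^2$ to a sum of four plane waves, from which the semiclassical measures can be read off.
\end{abstract}

\section{Introduction}

\v{S}eba \cite{Seba} proposed a rectangle containing a point scatterer as a quantum system lying between the integrable and the chaotic ones. On a torus, the scatterer leaves intact the Laplace eigenfunctions which vanish at its position, and it creates one ``new'' eigenfunction for each distinct Laplace eigenvalue.

Kurlberg and Uebersch\"ar \cite{KU} proved that on a diophantine\footnote{We call $\gamma$ diophantine if there are $C>0$ and $\kappa\geq2$ with $\|q\gamma\|_{\R/\Z}>Cq^{1-\kappa}$ for all integers $q\geq1$. Here $\|\cdot\|_{\R/\Z}$ is the distance to the nearest integer.} torus almost all new eigenfunctions localize in momentum, forming ``superscars'' in the sense of Bogomolny and Schmit \cite{BS}. Our purpose is to prove their theorem from first principles.

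\subsection{Statement of the main result}

Fix $a>0$ and put $\gamma=a^4$. Let $\T^2=\R^2/2\pi\scrL_0$ with $\scrL_0=\Z(a,0)\oplus\Z(0,1/a)$, and let $\scrL=\Z(1/a,0)\oplus\Z(0,a)$ be the dual lattice. The distinct Laplace eigenvalues form the set
$$
\scrN=\{|\xi|^2:\xi\in\scrL\}=\{a^{-2}(k^2+\gamma l^2): k,l\in\Z_{\geq0}\}.
$$
We fix the position $x_0\in\T^2$ of the scatterer and its extension parameter $\varphi\in(-\pi,\pi)$. Keeping $\varphi$ fixed is what is meant by {\em weak coupling}. For $m\in\scrN$, let $\lambda_m$ be the new eigenvalue immediately below $m$, and let $g_{\lambda_m}$ be its normalized eigenfunction. These objects, and the quantization $\Op$, are described in Section~\ref{sec:background}.

\begin{defn}
Write $\scrN(X)=\scrN\cap[0,X]$. A subset $\scrN'\subset\scrN$ has full density if $|\scrN'\cap[0,X]|\sim|\scrN(X)|$ as $X\to\infty$.
\end{defn}

\begin{defn}
Let $\mu_m$ be the distribution $f\mapsto\langle\Op(f)g_{\lambda_m},g_{\lambda_m}\rangle$ on $S^*\T^2=\T^2\times S^1$. The semiclassical measures along $\scrN'$ are the weak-* limit points of $\mu_m$ as $m\to\infty$ in $\scrN'$.
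\end{defn}

For $\theta\in[0,\pi/2]$ define a probability measure $\nu_\theta$ on $S^*\T^2$ by
$$
\nu_\theta(f)=\frac1{4\pi^2}\int_{\T^2}\frac{f(x,\theta)+f(x,-\theta)+f(x,\pi-\theta)+f(x,\pi+\theta)}{4}\,dx.
$$
We shall prove the main theorem of \cite{KU}, which reads as follows.

\begin{thm}[Kurlberg--Uebersch\"ar]\label{thm:main}
Let $\gamma=a^4$ be diophantine. There is a subset $\scrN'\subset\scrN$ of full density along which the set of semiclassical measures is exactly
$$
\scrQ=\{\nu_\theta:\theta\in[0,\pi/2]\}.
$$
\end{thm}

The arithmetic enters through the following bound, which is proved in Section~\ref{sec:pairs}.

\begin{thm}\label{thm:pairs}
Let $\gamma=a^4$ be diophantine. For large $X$, uniformly in $0<\delta<\frac12\min(a^2,a^{-2})$,
$$
\#\{(m,n)\in\scrN(X)^2: 0<|m-n|\leq\delta\}\ll\delta X(\log X)^{3/5}+\frac{X}{\log X}.
$$
\end{thm}

Throughout, $\gamma$ is diophantine, and implied constants may depend on $a$ and $\varphi$.

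\subsection{Discussion}

Keating, Marklof and Winn \cite{KMW} constructed localized eigenfunctions of \v{S}eba billiards under a hypothesis on the Laplace spectrum. The unconditional proof in \cite{KU} combines three earlier results:
\begin{itemize}
\item the Poisson pair correlation of $\scrN$, due to Eskin, Margulis and Mozes \cite{EMM}, whose proof uses Ratner's theory of unipotent flows;
\item the clumping of $\lambda_m$ with $m$, which Rudnick and Uebersch\"ar \cite{RU2} obtained from a trace formula;
\item equidistribution of the new eigenfunctions in position, also due to Rudnick and Uebersch\"ar \cite{RU}.
\end{itemize}
The first of these has since been made effective \cite{LMW}, and Kim and Oh \cite{KO} have given a new proof of the underlying theorem on forms of signature $(2,2)$. We are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids it.

We keep the basic plan of \cite{KU}, which is to compare $m-\lambda_m$ with $\sum_{n\neq m}(n-m)^{-2}$. Since $m-\lambda_m$ is $O(1/\log m)$ on average, gaps only have to be controlled at a slightly larger scale than $1/\log m$. One can therefore afford to lose almost a full logarithm in counting close pairs, and this puts the count within reach of an elementary argument. The clumping follows in a few lines from Boole's identity \cite{Boole}; see Aizenman and Warzel \cite{AW} for the role of this identity in spectral problems. Equidistribution in position needs no separate proof, because we approximate the eigenfunction itself.

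The closest precedent for our proof of Theorem~\ref{thm:pairs} is Heath-Brown's work \cite{HB} on $\alpha n^2$ modulo one. He treats the inequality $|\alpha b_1b_2-c|\leq\Delta$ by counting coprime lattice points in a thin convex region, and by moving a prime factor from one of $b_1,b_2$ to the other. We apply both devices to the inequality $|b_1b_2-\gamma c_1c_2|\leq\delta$. The passage from eigenvalue gaps to this inequality is standard; see for instance \cite{BBRR}.

For fixed $\delta$, Theorem~\ref{thm:pairs} is weaker than \cite{EMM}. We do not treat the supplementary results of \cite{KU} on strong coupling and on Dirichlet boundary conditions.

\section{Background}\label{sec:background}

We recall the definition of the model, and then the few classical facts that we use.

\subsection{The new spectrum on an irrational torus}

Since $\gamma$ is irrational, each $m\in\scrN$ determines its coordinates $k,l\geq0$. The vectors of $\scrL$ with $|\xi|^2=m$ are $(\pm k/a,\pm la)$, so their number $r(m)$ is at most $4$, with equality when $kl\neq0$. Counting lattice points in a disc gives Weyl's law,
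\begin{equation}\label{eq:weyl}
\sum_{n\in\scrN(X)}r(n)\sim\pi X,\qquad|\scrN(X)|\sim\frac{\pi}{4}X,
\end{equation}
and partial summation then gives
\begin{equation}\label{eq:partial}
\sum_{n\in\scrN(2X)}\frac{r(n)\,n}{n^2+1}\sim\pi\log X,\qquad
\sum_{n\in\scrN,\ n>2X}\frac{r(n)}{n^2}\ll\frac1X.
\end{equation}

The point scatterer is the self-adjoint extension, with parameter $\varphi$, of $-\Delta$ restricted to $C_c^\infty(\T^2\setminus\{x_0\})$. We use its standard description (see \cite{RU} or \cite[Section 2.1]{KU}). The new eigenvalues are the solutions of
\begin{equation}\label{eq:secular}
F(\lambda):=\sum_{n\in\scrN}r(n)\left(\frac1{n-\lambda}-\frac{n}{n^2+1}\right)=c_\varphi,
\end{equation}
where $c_\varphi=\tan(\varphi/2)\sum_{n\in\scrN}r(n)/(n^2+1)$ is a constant. The function $F$ increases from $-\infty$ to $+\infty$ on each component of $\R\setminus\scrN$, and $\lambda_m$ is the solution in the component with right endpoint $m$. The eigenfunction belonging to a new eigenvalue $\lambda$ is $g_\lambda=G_\lambda/\|G_\lambda\|_2$, where
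\begin{equation}\label{eq:green}
G_\lambda=\sum_{\xi\in\scrL}\frac{e_\xi}{|\xi|^2-\lambda},\qquad
e_\xi(x)=\frac1{2\pi}e^{\ii\langle\xi,x-x_0\rangle}.
\end{equation}
The $e_\xi$ form an orthonormal basis of $L^2(\T^2)$.

\subsection{Quantization of observables}

For $f\in C^\infty(S^*\T^2)$, the quantization used in \cite{KU} is given by
\begin{equation}\label{eq:op}
(\Op(f)e_\xi)(x)=f(x,\arg\xi)\,e_\xi(x),
\end{equation}
with the convention $\arg0=0$. If $f(x,\phi)=e^{\ii\langle\zeta,x\rangle+\ii j\phi}$, then $\Op(f)$ permutes the $e_\xi$ up to phases, so it is unitary. The Fourier series of a smooth $f$ converges absolutely, and hence $\Op(f)$ is always bounded on $L^2(\T^2)$.

\subsection{Classical facts}

Let $\tau$ be the divisor function, and let $p$ denote a prime. We use two textbook estimates, the first due to Mertens (see \cite[Chapters 1 and 2]{IK}): for $x\geq2$,
\begin{equation}\label{eq:textbook}
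\prod_{p\leq x}\Big(1-\frac1p\Big)^{-1}\asymp\log x,\qquad
\sum_{n\leq x}\tau(n)^4\ll x(\log x)^{15}.
\end{equation}
We also need the following two well-known lemmas.

\begin{lem}[Boole]\label{lem:boole}
Let $R(\lambda)=\sum_{j=1}^J r_j/(n_j-\lambda)$, where $n_1<\dots<n_J$ and $r_j>0$. For $t>0$, the set $\{\lambda\in\R:R(\lambda)>t\}$ has measure $t^{-1}\sum_j r_j$.
\end{lem}

\begin{proof}
The function $R$ increases from $0$ to $+\infty$ to the left of $n_1$, increases from $-\infty$ to $+\infty$ between consecutive poles, and is negative to the right of $n_J$. So the set consists of $J$ intervals $(x_j,n_j)$ with $R(x_j)=t$. The $x_j$ are the roots of the monic polynomial $(1-R(\lambda)/t)\prod_j(\lambda-n_j)$. Its coefficient of $\lambda^{J-1}$ shows that $\sum_j x_j=\sum_j n_j-t^{-1}\sum_j r_j$.
\end{proof}

\begin{lem}\label{lem:pick}
Let $K\subset\R^2$ be a compact convex set containing the origin, and let $D\geq1$. Then $K$ contains at most $D+2\area(K)$ pairs of positive integers whose greatest common divisor is at most $D$.
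\end{lem}

\begin{proof}
If all these points lie on a line through the origin, they are among the first $D$ multiples of one primitive vector. Otherwise their convex hull with the origin is a lattice polygon inside $K$. By Pick's formula it contains at most $2\area(K)+2$ lattice points, one of which is the origin.
\end{proof}

\section{The weak coupling limit --- proof of Theorem~\ref{thm:main}}

In this section we take Theorem~\ref{thm:pairs} for granted. For $m\in\scrN$ put
$$
\psi_m=\frac1{\sqrt{r(m)}}\sum_{|\xi|^2=m}e_\xi,\qquad
S(m)=\sum_{n\in\scrN,\ n\neq m}\frac1{(n-m)^2}.
$$
Theorem~\ref{thm:main} will follow from an approximation in norm.

\begin{prop}\label{prop:approx}
For all $m$ in a subset of $\scrN$ of full density,
$$
\|g_{\lambda_m}-\psi_m\|_2\ll(\log m)^{-1/8}.
$$
\end{prop}

The proof needs two lemmas. The first is the clumping phenomenon found in \cite{RU2}.

\begin{lem}\label{lem:shift}
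For large $X$ we have $\displaystyle\sum_{m\in\scrN,\ 0<m\leq X}(m-\lambda_m)\ll\frac{X}{\log X}$.
\end{lem}

\begin{proof}
Let $R(\lambda)=\sum_{n\in\scrN(2X)}r(n)/(n-\lambda)$. By \eqref{eq:secular},
$$
R(\lambda)=F(\lambda)+\sum_{n\in\scrN(2X)}\frac{r(n)\,n}{n^2+1}-\sum_{n\in\scrN,\ n>2X}\frac{r(n)(1+n\lambda)}{(n-\lambda)(n^2+1)}.
$$
Suppose that $\lambda\in(\lambda_m,m)$ with $0<m\leq X$. Then $F(\lambda)>c_\varphi$ and $0<\lambda<X$. By \eqref{eq:partial}, the first sum is $(\pi+o(1))\log X$ and the second is $O(1)$. Hence $R(\lambda)>\log X$ for large $X$.

The intervals $(\lambda_m,m)$ are disjoint. By Lemma~\ref{lem:boole}, their total length is at most $\sum_{n\in\scrN(2X)}r(n)/\log X\ll X/\log X$.
\end{proof}

\begin{lem}\label{lem:S}
For all $m$ in a subset of $\scrN$ of full density, $S(m)\leq(\log m)^{3/2}$.
\end{lem}

\begin{proof}
Put $\delta=(\log X)^{-2/3}$. Let $\scrI$ consist of the $m\in\scrN(X)$ whose distance to every other element of $\scrN$ exceeds $\delta$. Theorem~\ref{thm:pairs}, applied with $X+1$, gives
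$$
|\scrN(X)\setminus\scrI|\ll X(\log X)^{-1/15}.
$$
For every $n\in\scrN$ the set $\scrI\cup\{n\}$ is $\delta$-separated, so
$$
\sum_{m\in\scrI,\ m\neq n}\frac1{(n-m)^2}\leq2\sum_{j\geq1}\frac1{(j\delta)^2}\ll\delta^{-2}.
$$
When $n>2X$, the left side is also $\ll X/n^2$. Summing over $n$ with \eqref{eq:weyl} and \eqref{eq:partial}, we obtain
$$
\sum_{m\in\scrI}S(m)\ll X\delta^{-2}=X(\log X)^{4/3}.
$$
It follows that only $O(X(\log X)^{-1/6})$ elements $m\geq\sqrt X$ of $\scrI$ have $S(m)>(\log m)^{3/2}$. As there are $O(\sqrt X)$ smaller elements, the total number of exceptions in $\scrN(X)$ is $o(X)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

By Lemma~\ref{lem:shift}, all but $O(X(\log X)^{-1/8})$ elements of $\scrN(X)$ satisfy $m-\lambda_m\leq(\log m)^{-7/8}$. Together with Lemma~\ref{lem:S}, this gives
\begin{equation}\label{eq:small}
(m-\lambda_m)^2S(m)\leq(\log m)^{-1/4}
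\end{equation}
on a set of full density. Let $m$ be a large element of this set. For every $n\neq m$ in $\scrN$, \eqref{eq:small} implies $m-\lambda_m\leq\frac12|n-m|$, and hence $|n-\lambda_m|\geq\frac12|n-m|$. By \eqref{eq:green},
$$
\big\|(m-\lambda_m)G_{\lambda_m}-\sqrt{r(m)}\,\psi_m\big\|_2^2
=\sum_{n\neq m}\frac{r(n)(m-\lambda_m)^2}{(n-\lambda_m)^2}
\leq16(m-\lambda_m)^2S(m).
$$
Since $m-\lambda_m>0$ and $r(m)\geq1$, the proposition follows from \eqref{eq:small} on normalizing. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\scrN'$ consist of those $m=a^{-2}(k^2+\gamma l^2)>1$ in the set of Proposition~\ref{prop:approx} for which $k,l\geq\log m$. This condition removes $O(\sqrt X\log X)$ elements of $\scrN(X)$, so $\scrN'$ has full density.

For $m\in\scrN'$ there are four vectors $\xi\in\scrL$ with $|\xi|^2=m$, and their mutual distances are $\gg\log m$. Their arguments are $\pm\theta_m$ and $\pi\pm\theta_m$, where $\theta_m=\arg(k/a,la)$.

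Fix $f\in C^\infty(S^*\T^2)$. Since $\Op(f)$ is bounded, Proposition~\ref{prop:approx} and \eqref{eq:op} show that, as $m\to\infty$ in $\scrN'$,
\begin{align*}
\mu_m(f)&=\langle\Op(f)\psi_m,\psi_m\rangle+o(1)\\
&=\frac14\sum_{|\xi|^2=|\xi'|^2=m}\frac1{4\pi^2}\int_{\T^2}f(x,\arg\xi)\,e^{\ii\langle\xi-\xi',x-x_0\rangle}\,dx+o(1).
\end{align*}
The four terms with $\xi=\xi'$ contribute $\nu_{\theta_m}(f)$. Each of the other twelve is $O_f(1/\log m)$, by integration by parts. Thus
$$
\mu_m(f)=\nu_{\theta_m}(f)+o(1).
$$
The map $\theta\mapsto\nu_\theta$ is continuous on the compact interval $[0,\pi/2]$. The semiclassical measures along $\scrN'$ are therefore exactly the $\nu_\theta$ for which $\theta$ is a limit point of $(\theta_m)_{m\in\scrN'}$.

Finally, let $I\subset(0,\pi/2)$ be an open interval. There are $\sim|I|X/2$ vectors $\xi\in\scrL$ with $|\xi|^2\leq X$ and $\arg\xi\in I$, and their norms are distinct. Only $o(X)$ of the values $|\xi|^2$ lie outside $\scrN'$, so $\theta_m\in I$ for infinitely many $m\in\scrN'$. Hence every $\theta\in[0,\pi/2]$ is a limit point. \qed

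\section{Close pairs of eigenvalues --- proof of Theorem~\ref{thm:pairs}}\label{sec:pairs}

Factoring differences of squares will reduce Theorem~\ref{thm:pairs} to the following count.

\begin{prop}\label{prop:count}
Let $N$ be large and $0<\delta<\frac12\min(1,\gamma)$. The number of solutions of
\begin{equation}\label{eq:ineq}
|b_1b_2-\gamma c_1c_2|\leq\delta
\end{equation}
in positive integers $b_1,b_2,c_1,c_2\leq N$ is $\ll\delta N^2(\log N)^{3/5}+N^2/\log N$.
\end{prop}

For fixed $b_1$ and $c_1$, the point $(b_2,c_2)$ lies in a thin parallelogram, to which we would like to apply Lemma~\ref{lem:pick}. But there are $N^2$ parallelograms, so the term $D$ in that lemma costs too much. We shall reduce their number by moving a prime factor from $b_1$ to $b_2$.

Put
$$
L=\log N,\qquad y=\exp(L^{1/10}),\qquad z=\exp(L^{1/2}).
$$
Let $\scrP$ be the set of pairs of positive integers $u,v\leq N^2$ with $|u-\gamma v|\leq\delta$. Since $2\delta<\min(1,\gamma)$, either member of such a pair determines the other. The number of solutions of \eqref{eq:ineq} is
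\begin{equation}\label{eq:sum}
\sum_{(u,v)\in\scrP}\tau_N(u)\tau_N(v),
\end{equation}
where $\tau_N(u)$ counts the factorizations $u=b_1b_2$ with $1\leq b_1,b_2\leq N$. Call a pair $(u,v)\in\scrP$ {\em good} if
$$
\text{(i) } u>N^2/z,\qquad
\text{(ii) } u\text{ has a prime factor}>y,\qquad
\text{(iii) }\gcd(u,v)\leq\sqrt y,
$$
and {\em bad} otherwise.

\begin{lem}\label{lem:bad}
The bad pairs contribute $O(N^2/L)$ to \eqref{eq:sum}.
\end{lem}

\begin{proof}
At most $N^2/z$ pairs fail (i). For (ii) we use Rankin's trick with $\sigma=1-1/\log y$. We have $p^{-\sigma}\leq e/p$ for $p\leq y$, so by \eqref{eq:textbook} the number of $u\leq N^2$ without a prime factor $>y$ is at most
$$
N^{2\sigma}\prod_{p\leq y}(1-p^{-\sigma})^{-1}\ll N^2\exp(-2L^{9/10})(\log y)^{O(1)}.
$$

For (iii), let $q(h)$ be the least positive integer $q$ with $\|q\gamma\|_{\R/\Z}\leq1/h$. The diophantine condition gives $q(h)\gg h^\eta$ with $\eta=1/(\kappa-1)$. If $h$ divides both $u$ and $v$, then $w=v/h$ satisfies
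$$
1\leq w\leq N^2/h,\qquad \|w\gamma\|_{\R/\Z}\leq\frac1{2h}.
$$
Distinct integer solutions of the last inequality differ by at least $q(h)$, and $0$ is a solution. So there are at most $N^2/(hq(h))$ possible $w$. The number of pairs failing (iii) is therefore at most
\begin{equation}\label{eq:gcd}
\sum_{h>\sqrt y}\frac{N^2}{h\,q(h)}\ll N^2y^{-\eta/2}.
\end{equation}

Altogether there are $O(N^2L^{-17})$ bad pairs. Now use $\tau_N\leq\tau$ and Cauchy--Schwarz, recalling that $u$ and $v$ determine each other. By \eqref{eq:textbook}, the contribution of the bad pairs is
$$
\ll(N^2L^{-17})^{1/2}\Big(\sum_{n\leq N^2}\tau(n)^4\Big)^{1/2}\ll N^2/L.\qedhere
$$
\end{proof}

Let $\scrA$ be the set of positive integers $s\leq N/y$ such that either $s>N/z^2$, or $s$ has no prime factor in $(y,z]$.

\begin{lem}\label{lem:move}
We have $\sum_{s\in\scrA}1/s\ll L^{3/5}$. Moreover, if $u$ satisfies {\rm(i)} and {\rm(ii)}, then
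$$
\tau_N(u)\leq2\,\#\{s\in\scrA:s\mid u\}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:textbook},
\begin{align*}
\sum_{s\in\scrA}\frac1s
&\leq\sum_{N/z^2<s\leq N}\frac1s+\prod_{p\leq y}\Big(1-\frac1p\Big)^{-1}\prod_{z<p\leq N}\Big(1-\frac1p\Big)^{-1}\\
&\ll\log z+\frac{L\log y}{\log z}\ll L^{3/5}.
\end{align*}

Now let $p$ be the least prime factor of $u$ exceeding $y$. By symmetry, $p\mid b_1$ in at least half of the factorizations $u=b_1b_2$ counted by $\tau_N(u)$. These factorizations give distinct divisors $s=b_1/p\leq N/y$ of $u$, and we check that each lies in $\scrA$. If $p\leq z$, then $s=u/(b_2p)>N/z^2$ by (i). If $p>z$, then $u$ has no prime factor in $(y,z]$, and so neither has $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

For a good pair $(u,v)$, write $u=st$ with $s\in\scrA$, and $v=cd$ with $c,d\leq N$. Then $\gcd(t,d)\leq\gcd(u,v)\leq\sqrt y$. By Lemma~\ref{lem:move}, the contribution of the good pairs to \eqref{eq:sum} is thus at most twice the number of positive integers $s,t,c,d$ with
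$$
s\in\scrA,\qquad c,d\leq N,\qquad|st-\gamma cd|\leq\delta,\qquad\gcd(t,d)\leq\sqrt y.
$$
Fix $s$ and $c$. The region $\{(t,d)\in\R^2:0\leq d\leq N,\ |st-\gamma cd|\leq\delta\}$ is a parallelogram of area $2\delta N/s$ containing the origin. Lemma~\ref{lem:pick} leaves at most $\sqrt y+4\delta N/s$ choices for $(t,d)$. Since $|\scrA|\leq N/y$, the good pairs contribute at most
$$
2N\sum_{s\in\scrA}\Big(\sqrt y+\frac{4\delta N}{s}\Big)\ll\frac{N^2}{\sqrt y}+\delta N^2L^{3/5}.
$$
Together with Lemma~\ref{lem:bad}, this proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm:pairs}}

Let $m,n\in\scrN(X)$ have coordinates $(k,l)$ and $(k',l')$, and suppose that $0<|m-n|\leq\delta$. Then
$$
0<\big|(k^2-k'^2)-\gamma(l'^2-l^2)\big|\leq a^2\delta<\tfrac12\min(1,\gamma).
$$
This forces the integers $k^2-k'^2$ and $l'^2-l^2$ to be nonzero and of the same sign. Therefore
$$
(b_1,b_2,c_1,c_2)=(|k-k'|,\ k+k',\ |l-l'|,\ l+l')
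$$
is a solution of \eqref{eq:ineq}, with $a^2\delta$ in place of $\delta$, in positive integers at most $N=2(a+a^{-1})\sqrt X$. This solution determines the sets $\{k,k'\}$ and $\{l,l'\}$, so it arises from at most four pairs $(m,n)$. The theorem now follows from Proposition~\ref{prop:count}. \qed

\begin{remark}
Apart from the irrationality of $\gamma$, the diophantine condition was used only to bound the sum in \eqref{eq:gcd}. Suppose merely that $\|q\gamma\|_{\R/\Z}\gg\exp(-q^{1/200})$ for all $q\geq1$. Then $q(h)\gg(\log h)^{200}$, and that sum is $\ll N^2(\log y)^{-199}\ll N^2L^{-17}$. Theorems~\ref{thm:main} and~\ref{thm:pairs} therefore hold under this weaker hypothesis, which admits some Liouville numbers.
\end{remark}

\end{document}
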